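\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\begin{frontmatter}
\title{Gapped Lattice Hamiltonians with Volume-Law Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper we show that a spectral gap, together with a coupling across the boundary that is
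proportional to its area, does not imply an entanglement area law in three or more dimensions.
For every $\eta<d/2$ we construct qubit Hamiltonians on $\Z^d$ whose many-body interactions have a
bounded moment of order $\eta$, whose gap is at least $1$, and whose unique ground state has almost
the maximal possible entanglement. Moreover, polynomial decay of any prescribed order, in both the
range and the weight of the interactions, is compatible with a nearly linear volume law once the
dimension is large enough. Conversely, we prove a strict area law for gapped commuting Hamiltonians
when $\eta>d$, and for stabiliser Hamiltonians when $\eta>d-1$. The finite-range problem in
$d\ge3$ remains open.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sec:intro}}
The area law asserts that the entanglement entropy of a region, in the ground state of a gapped
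Hamiltonian, is at most a constant times the size of its boundary \cite{ecp}. Its dynamical counterpart
is a theorem. Bravyi \cite{bravyi} reduced the problem of bounding entangling rates to the Small
Incremental Mixing inequality, which was proven by Van Acoleyen, Mari\"en and Verstraete \cite{vmv}.
Audenaert \cite{audenaert} obtained the constant $2$ using the quantum skew divergence, and the sharp
constant is now known \cite{stottmeister}. It follows that entanglement enters a region at a rate
controlled by the coupling across its boundary, and that the area law is preserved along gapped paths of
local Hamiltonians \cite{vmv}.

These results support a simple picture of why the area law should hold: the boundary coupling limits the
rate at which entanglement is produced, and the gap limits the time that matters. The picture is correct
for finite-range chains \cite{hastings}, and a proof for finite-range interactions in two dimensions has
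recently appeared \cite{openai}. Finite range plays no role in the picture, however, and on chains a
sufficiently fast power-law decay is indeed enough \cite{ks}. To quantify decay in general, we use the moments
\begin{equation}\label{eq:moment}
M_\eta(H):=\max_x\sum_{h:\,x\in X_h}\|h\|\,(1+\diam X_h)^\eta ,
\end{equation}
where $h$ runs over the terms of $H$ and $X_h$ is the support of $h$. If $M_\eta$ is bounded for some
$\eta>1$, then the boundary coupling of a cube, its entangling rate and its thermal mutual information
all obey area laws, in every dimension.

In the present paper we show that the gapped ground state need not do so. In three dimensions, for any
$1<\eta<3/2$, there are Hamiltonians with bounded $M_\eta$ and gap at least $1$ in which two adjacent
cubes of side $L$ are coupled with total strength $O(L^2)$, and yet share $0.99\,L^3$ Bell pairs in the unique ground
state. Nor is this cured by asking for a higher moment. For every $s$, the area law fails in all
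sufficiently high dimensions for interactions that decay as the $s$-th power of both their diameter and
their number of sites. To our knowledge these are the first violations of the von Neumann area law by
uniformly gapped spin systems on $\Z^d$ whose interactions have a bounded first moment.

We stress that we do not settle the conjecture for finite-range interactions in $d\ge3$. Our Hamiltonians
contain weak terms of unbounded range and weight, and we prove that commuting counterexamples must do so.

The mechanism is error detection. A term of long range has to be weak, so that violating it costs little
energy. We arrange that every excitation which escapes the strong, short-range terms is a nontrivial word of
an error-correcting code, and therefore violates many weak terms at once.

The paper has two parts. In the first part, after some preliminaries (Section \ref{sec:prelim}), we give
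the two constructions. Section \ref{sec:volume} proves the volume law for $\eta<d/2$ (Theorem
\ref{th:volume}), and Section \ref{sec:moments} treats moments of arbitrary order (Theorem \ref{th:moments}).

The second part puts these examples in context. In Section \ref{sec:area} we show that the area law is
restored by faster decay (Theorem \ref{th:area}). Section \ref{sec:rates} contains the consequences for entangling rates, and
Section \ref{sec:discussion} compares the results with earlier work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries\label{sec:prelim}}
We consider finite sets $\Lambda\subset\Z^d$ with at most $q$ qubits per site. Distances are measured in
the maximum norm. A Hamiltonian $H$ is given as a finite sum of self-adjoint terms $h$ with supports $X_h$.
Besides (\ref{eq:moment}) we need the larger quantity
\[
M^*_s(H):=\max_x\sum_{h:\,x\in X_h}\|h\|\,(|X_h|+\diam X_h)^s .
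\]
We call $H$ \emph{gapped} if it has a unique ground state $\Omega$ and a spectral gap of at least $1$. The von
Neumann entropy of the reduction of $\Omega$ to $A$ is written $S(A)$, and $I(A:B)$ is the mutual information.
Both constructions live on two adjacent cubes; with intervals understood as sets of integers, we put
\[
\Lambda_L=[0,L)^{d-1}\times[0,2L),\qquad A_L=[0,L)^d .
\]

\begin{definition}
A \emph{stabiliser Hamiltonian} is a sum $H=\sum_W c_W(\id-W)/2$, where $c_W>0$ and the $W$ are
self-adjoint Pauli operators that commute and have a common $+1$ eigenvector.
\end{definition}

An operator is of \emph{$X$-type} if it is a product of single-qubit Pauli $X$ operators, and likewise for
\emph{$Z$-type}. We identify such an operator with the binary indicator vector of its support. An $X$-type
operator $u$ and a $Z$-type operator $v$ then commute if and only if $\ip uv=0$ in $\F$.

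\begin{lemma}\label{lem:gap}
Let $H=\sum_W c_W(\id-W)/2$, where $c_W>0$ and the $W$ commute and are each of $X$-type or $Z$-type. Suppose that
\begin{equation}\label{eq:energy}
\sum_{W:\ WE=-EW}c_W\ge1
\end{equation}
for every operator $E$ of $X$-type or $Z$-type that is not a product of $W$'s. Then $H$ is a gapped
stabiliser Hamiltonian.
\end{lemma}
\textit{Proof.}
Let $\cS_X$ and $\cS_Z$ be the spans of the $W$ of either type. By (\ref{eq:energy}),
$\cS_X=\cS_Z^\perp$, so the $W$ have exactly one common $+1$ eigenvector $\Omega$. The vectors
$EE'\Omega$, with $E$ of $X$-type and $E'$ of $Z$-type, span the Hilbert space. Each is an eigenvector of
$H$, and its energy is the sum of the left-hand sides of (\ref{eq:energy}) for $E$ and $E'$. This is at least
$1$ unless $E\in\cS_X$ and $E'\in\cS_Z$, in which case the vector is $\Omega$.
\qed

\begin{lemma}\label{lem:bell}
Let $\Omega$ be fixed by $X$-type operators $u_1,\ldots,u_n$ and $Z$-type operators $v_1,\ldots,v_n$. If
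their restrictions to $A$ satisfy $\ip{u_i|_A}{v_j|_A}=\delta_{ij}$, then $S(A)\ge n\log2$.
\end{lemma}
\textit{Proof.}
The restrictions to $A$ are the Pauli operators of $n$ logical qubits in $A$. Because $u_i$ and $v_j$
commute, the same holds in the complement of $A$. The equations $u_i\Omega=v_i\Omega=\Omega$ say that these
qubits form $n$ Bell pairs.
\qed

Finally, we recall the Gilbert--Varshamov bound \cite{ms}: there is a binary linear code of length $m$
and minimum distance at least $D$ whose codimension is at most $\log_2\sum_{i<D}\binom mi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Volume Law from Concatenated Codes\label{sec:volume}}
In this section we prove that a gapped ground state can be almost maximally entangled.
\begin{theorem}\label{th:volume}
Let $d\ge1$, $0<\eta<d/2$ and $\epsilon>0$. There is a constant $J$ such that, for arbitrarily large
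$L$, there is a gapped stabiliser Hamiltonian $H$ on $\Lambda_L$, with one qubit per site, for which
\[
M_\eta(H)\le J\qquad\mbox{and}\qquad S(A_L)\ge(1-\epsilon)L^d\log2 .
\]
\end{theorem}
We concatenate classical codes that protect alternately against bit flips and phase flips, as in
\cite{shor,bc}. The new point is the choice of the terms of $H$. At every level they are the values of a random
check that is likely to detect any given error, but unlikely to touch any given site.

\subsection{Checks and Probes}
Let $h_2$ be the binary entropy in bits, and fix $j_0\ge2$ with $\prod_{j>j_0}(1-h_2(j^{-3}))\ge1-\epsilon$.
For $j>j_0$ put $m_j=2^{dj}$, and choose a linear code $C_j\subset\F^{m_j}$ with minimum distance at least
$j^{-3}m_j$ and dimension at least $(1-h_2(j^{-3}))m_j$. With empty products equal to $1$, let
\[
L_j=\prod_{j_0<i\le j}2^i,\qquad \gamma_j=\prod_{j_0<i\le j}i^{-3}.
\]
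A \emph{$j$-block} is a translate of $[0,L_j)^d$ by a vector in $L_j\Z^d$. It is the union of $m_j$
blocks of level $j-1$.

On each $j$-block we define, by induction, a set of commuting \emph{checks} and two random \emph{probes}: $\xi_j$ of
$X$-type and $\zeta_j$ of $Z$-type. All values of the probes will commute with all checks. Let $\cX_j$ be the
space of $X$-type operators on the block that commute with the checks, modulo products of checks, and define
$\cZ_j$ similarly. These spaces are dual to each other, and the values of the probes will span them.

A $j_0$-block is a single qubit. It has no checks, and $\xi_{j_0}=X$, $\zeta_{j_0}=Z$.

Now let $j>j_0$ be odd. For $u\in\F^{m_j}$, write $u\otimes W$ for the operator that acts as $W$ on each
sub-block $i$ with $u_i=1$. Take $v$ uniform in $C_j^\perp$, $u$ uniform in $C_j$, and a uniformly random
unit vector $e_r$, all independent of the probes of level $j-1$. Put
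\[
\kappa_j=v\otimes\zeta_{j-1},\qquad \xi_j=u\otimes\xi_{j-1},\qquad \zeta_j=e_r\otimes\zeta_{j-1}.
\]
The checks of the $j$-block are those of its sub-blocks, together with the values of $\kappa_j$, which we call checks of
level $j$. Since $\ip uv=0$, the required commutation relations hold. Modulo the earlier checks, the new ones span
$C_j^\perp\otimes\cZ_{j-1}$, so that
\begin{equation}\label{eq:logical}
\cX_j=C_j\otimes\cX_{j-1},\qquad \cZ_j=(\F^{m_j}/C_j^\perp)\otimes\cZ_{j-1}.
\end{equation}
For even $j$ we do the same with the roles of $X$ and $Z$ exchanged.

\begin{lemma}\label{lem:probe}
The following statements hold on every $j$-block.
\begin{enumerate}
\item Every nonzero element of $\cX_j$ anticommutes with $\zeta_j$ with probability at least $\gamma_j$,
and the same is true for $\cZ_j$ and $\xi_j$. In particular, the values of the probes span $\cX_j$ and $\cZ_j$.
\item If an operator of $X$-type or $Z$-type commutes with all checks of level less than $j$, but not with
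all checks of level $j$, then it anticommutes with $\kappa_j$ with probability at least $\gamma_{j-1}/2$.
\item A given site is in the support of $\xi_j$ with probability at most $L_{j-1}^{-d/2}$, and the same is
true for $\zeta_j$.
\end{enumerate}
\end{lemma}
\textit{Proof.}
The case $j=j_0$ is trivial. We use induction, and by symmetry we may take $j$ odd. To
$E=(E_i)\in\F^{m_j}\otimes\cX_{j-1}$ we associate the random word $\omega=(\ip{E_i}{\zeta_{j-1}})_i$.

Suppose that $E\in C_j\otimes\cX_{j-1}$ is nonzero. Then $\omega\in C_j$, and $\omega\ne0$ with probability at
least $\gamma_{j-1}$, because some $E_i$ is nonzero. In that event $\omega_r=1$ with probability at least
$j^{-3}$. This is the first half of statement 1.

Suppose instead that $E\notin C_j\otimes\cX_{j-1}$. Then $\sum_iv'_iE_i\ne0$ for some $v'\in C_j^\perp$, so
$\omega\notin C_j$ with probability at least $\gamma_{j-1}$. In that event $\ip v\omega=1$ with probability
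$1/2$. This proves statement 2, as $Z$-type operators commute with $\kappa_j$.

A nonzero element of $\cZ_j$ is represented by an element of $\F^{m_j}\otimes\cZ_{j-1}$ outside
$C_j^\perp\otimes\cZ_{j-1}$. The preceding argument, with $C_j$ and $C_j^\perp$ exchanged, shows that it
anticommutes with $\xi_j$ with probability at least $\gamma_{j-1}/2\ge\gamma_j$.

For statement 3, note that a site is in the support of $\zeta_j$ with probability at most $\prod m_i^{-1}$,
where the product runs over the odd $i$ in $(j_0,j]$. For $\xi_j$ it runs over the even $i$. Because $m_i$ is increasing, the
square of either product is at most $\prod_{j_0<i<j}m_i^{-1}=L_{j-1}^{-d}$.
\qed

\subsection{The Hamiltonian}
\textit{Proof of Theorem \ref{th:volume}.}
Let $L=L_t$ with $t>j_0$, so that $\Lambda_L$ consists of two $t$-blocks $A=A_L$ and $B$. Define
\begin{equation}\label{eq:H1}
H=\sum_{j=j_0+1}^t\ \sum_{j\text{-blocks}}\frac{2}{\gamma_{j-1}}\,\E\,\frac{\id-\kappa_j}{2}
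+\frac1{\gamma_t}\,\E\left(\frac{\id-\xi_t^A\xi_t^B}{2}+\frac{\id-\zeta_t^A\zeta_t^B}{2}\right).
\end{equation}
Here the same value of a probe is used on $A$ and on $B$, and each value of a random operator counts as a separate
term. All terms commute: the restriction of a term to a block of lower level is the identity or a value of a
probe, and the doubled probes have the same commutation sign on $A$ as on $B$.

We verify (\ref{eq:energy}) for an $X$-type operator $E$; the other case is identical. If $E$
anticommutes with a check, choose one of the lowest possible level $j$. By statement 2 of Lemma
\ref{lem:probe}, the terms of level $j$ in that block contribute at least $1$. Otherwise $E$ defines two
classes $E_A,E_B\in\cX_t$. If they are equal, then $E$ is a product of terms, since the values of $\xi_t$ span
$\cX_t$. If they differ, statement 1 applied to $E_A+E_B$ shows that the terms $\zeta_t^A\zeta_t^B$
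contribute at least $1$. Hence $H$ is gapped.

Choose dual bases of $\cX_t$ and $\cZ_t$ and let each basis element act on both $A$ and $B$. The resulting operators fix
$\Omega$. By Lemma \ref{lem:bell} and (\ref{eq:logical}),
\[
S(A)\ge\log2\prod_{j_0<j\le t}\dim C_j\ge(1-\epsilon)L^d\log2 .
\]

It remains to bound the moment. Count the doubled probes as level $t+1$. A term of level $j$ has
$1+\diam X_h\le L_j$, and statement 3 gives
\[
M_\eta(H)\le\sum_{j>j_0}\frac{2}{\gamma_{j-1}}\,L_{j-2}^{-d/2}\,L_j^{\eta}.
\]
Now $\log L_j$ is of order $j^2$, whereas $\log(L_j/L_{j-2})=O(j)$ and $\log(1/\gamma_j)=O(j\log j)$. The
summand is therefore $L_j^{\eta-d/2+o(1)}$, and the series converges.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interactions with Moments of Arbitrary Order\label{sec:moments}}
The terms in (\ref{eq:H1}) act on very many sites, and one could suspect that this is the cause of the
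volume law. The next theorem shows that weights can be penalised as heavily as ranges.
\begin{theorem}\label{th:moments}
Let $s\ge1$ and $a\ge3$ be integers, and let $d\ge2a(a+1)(s+1)+3$. There are constants $q,J$ and $c>0$
such that, for arbitrarily large $L$, there is a gapped stabiliser Hamiltonian $H$ on $\Lambda_L$, with at
most $q$ qubits per site, for which
\[
M_s^*(H)\le J\qquad\mbox{and}\qquad S(A_L)\ge c\,L^{d-2/a}.
\]
\end{theorem}
Thus the area law fails for $d\ge24s+27$, and the exponent tends to that of a volume law as $d\to\infty$.

The Hamiltonian will consist of strong terms of finite range and weak terms supported on thin strings.
We start from a local circuit that computes the syndrome of a classical code; see \cite{bfhs} for another
use of circuits to build sparse codes. We then form a hypergraph product \cite{tz,bh} and join two copies of it along
the outputs of the circuit only. As there are few outputs, many such pairs can share the same
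piece of the boundary.

Throughout this section $k=(a+1)(s+1)$, $\ell$ is a large even integer and $L=\ell^a$. Implied constants depend
on $a$ and $s$ only.

\subsection{A Local Circuit for a Classical Code}
Let $Y=[0,\ell)^a$, so that $|Y|=L$, and let $N=Y^k$. By the Gilbert--Varshamov bound there is a binary
matrix $K$, with rows indexed by $[0,\ell)$ and columns by $Y$, whose kernel has minimum distance at least
$\lfloor\ell/\log_2L\rfloor$. The product code $C=(\ker K)^{\otimes k}\subset\F^N$ has minimum distance at
least $\lfloor\ell/\log_2L\rfloor^k$, which for large $\ell$ is at least
\[
D:=\ell^{k-1}.
\]

Fix a spanning tree of the grid $Y$, rooted at $0$ and of depth at most $a\ell$. At each position $(y,j)$,
with $y=(y_1,\ldots,y_k)\in N$ and $0\le j<\ell$, we place binary variables, called \emph{wires},
$b(y,j)$ and $\sigma_1(y,j),\ldots,\sigma_k(y,j)$. The wires $e_y:=b(y,0)$ are the inputs. Every other wire is
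determined by one \emph{gate}, placed at the same position:
\[
b(y,j)=b(y,j-1),\qquad
\sigma_i(y,j)=K_{j,y_i}\,b(y,j)+\sum_{y'}\sigma_i(y',j).
\]
The sum runs over the points $y'$ obtained from $y$ by replacing $y_i$ with one of its children. The
\emph{outputs} are the wires $\sigma_i(y,j)$ with $y_i=0$. They are the parity checks of $K$ applied in the
$i$-th tensor factor, so they all vanish if and only if the input is in $C$.

Let $\cW$, $\cG$ and $\cO$ be the sets of wires, gates and outputs. Let $g:\F^\cW\to\F^\cG$ record which
gate equations fail, and let $o:\F^\cW\to\F^\cO$ be the restriction to the outputs. The map $g$ is
surjective. Its kernel is identified with $\F^N$ by the basis $(w_y)_{y\in N}$, where $w_y$ is the
evaluation of the circuit on the input that is $1$ at $y$ and $0$ elsewhere. We need three facts, all
immediate from the definition:
\begin{enumerate}
\item[(a)] each gate involves $O(1)$ wires, all within distance $1$ of it;
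\item[(b)] $w_y$ has $O(\ell^2)$ nonzero wires, of which at most $k\ell$ are outputs;
\item[(c)] each wire is nonzero in $w_y$ for at most $L$ values of $y$.
\end{enumerate}

\subsection{The Product Complex}
All chain complexes below are over $\F$ and have a preferred basis, whose elements we call cells. Consider
the two complexes in degrees $1$ and $0$
\[
P:\ \F^\cW\xrightarrow{\ (g,o)\ }\F^\cG\oplus\F^\cO,\qquad
P':\ \F^\cG\xrightarrow{\ g^T\ }\F^\cW .
\]
Each contains a copy of $\F^\cO$ in degree $0$. We denote these subcomplexes by $P_\circ$ and $P'_\circ$, and call
their cells output cells. Since $g$ is surjective,
\begin{align*}
&H_1(P)=C, && H_1(P')=0, && H_0(P')=\F^N,\\
&H_1(P/P_\circ)=\F^N, && H_0(P/P_\circ)=0, && H_0(P'/P'_\circ)=C^* .
\end{align*}
Here $C^*$ is the dual vector space of $C$. The input wire $e_y$ represents the $y$-th basis vector of
$H_0(P')$, and it represents the $y$-th coordinate functional in $C^*$.

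Put
\[
G=P\otimes P',\qquad F=P_\circ\otimes P'+P\otimes P'_\circ .
\]
The subcomplex $F$ has no cells of degree $2$, and $G/F=(P/P_\circ)\otimes(P'/P'_\circ)$. The K\"unneth
formula gives
\begin{equation}\label{eq:kunneth}
H_1(G)=C\otimes\F^N,\qquad H_1(G/F)=\F^N\otimes C^* .
\end{equation}
For $y,y'\in N$ define a $1$-chain and a $1$-cochain of $G$, both supported on the cells of $P_1\otimes P'_0$, by
\[
x_{yy'}=w_y\otimes e_{y'},\qquad z_{yy'}=e_y\otimes w_{y'} .
\]

\begin{lemma}\label{lem:product}
The $x_{yy'}$ satisfy $\partial x_{yy'}\in F$, the $z_{yy'}$ are cocycles of $G$, and
$\ip{x_{yy'}}{z_{uu'}}=\delta_{yu}\delta_{y'u'}$. Moreover,
\begin{enumerate}
\item every nonzero class in $H_1(G)$ pairs nontrivially with at least $D$ of the $z_{yy'}$;
\item every nonzero linear functional on $H_1(G/F)$ is nonzero on at least $D$ of the $x_{yy'}$. In
particular, their classes span $H_1(G/F)$.
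\end{enumerate}
\end{lemma}
\textit{Proof.}
The first three claims follow from $g(w_y)=0$ and $\ip{w_y}{e_u}=\delta_{yu}$. By (\ref{eq:kunneth}), a class in
$H_1(G)$ is an $N\times N$ matrix whose columns lie in $C$, and its entries are its pairings with the $z_{yy'}$.
A functional on $H_1(G/F)$ is an $N\times N$ matrix whose rows lie in $C$, and its entries are its values on the
$x_{yy'}$. A nonzero matrix of either kind has at least $D$ nonzero entries.
\qed

\subsection{Joining Two Copies}
Let $\Gamma$ be the chain complex of the path with vertices $0,\ldots,L$. Write $[i]$ for a vertex,
$[0,i]$ for the sum of the edges from $0$ to $i$, and $\Gamma_\partial$ for the span of $[0]$ and $[L]$.
Consider the subcomplex
\[
\cK=G\otimes\Gamma_\partial+F\otimes\Gamma\ \subset\ G\otimes\Gamma .
\]
Collapsing the path gives a chain map $\pi:\cK\to G$, which sends $p\otimes[i]$ to $p$ and annihilates
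the products with edges. For a $1$-chain $x$ of $G$ with $\partial x\in F$, and a $1$-cocycle $z$ of $G$, put
\[
\hat x=x\otimes[0]+x\otimes[L]+\partial x\otimes[0,L],\qquad \hat z=z\circ\pi .
\]
Then $\hat x$ is a cycle of $\cK$ and $\hat z$ is a cocycle. They are orthogonal, because $\pi(\hat x)=0$.

\begin{lemma}\label{lem:double}
The map $x\mapsto\hat x$ induces a linear map $H_1(G/F)\to H_1(\cK)$. Its image is the kernel of
$\pi_*:H_1(\cK)\to H_1(G)$.
\end{lemma}
\textit{Proof.}
If $x=\partial p+f$ with $p\in G_2$ and $f\in F_1$, then $\hat x$ is the boundary of
$p\otimes[0]+p\otimes[L]+f\otimes[0,L]$. So the map is well defined, and its image lies in the kernel.

Conversely, let $E$ be a $1$-cycle of $\cK$ such that $\pi(E)$ is a boundary. The part of $E$ over an interior vertex has the
form $f\otimes[i]$ with $f\in F_1$. We remove it by adding the boundary of $f\otimes[0,i]$. Once this is done for all
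$i$, the equation $\partial E=0$ forces
\[
E=x\otimes[0]+x'\otimes[L]+f_0\otimes[0,L],\qquad \partial x=\partial x'=f_0\in F_0 .
\]
By assumption $x+x'=\partial p$ for some $p\in G_2$. Adding the boundary of $p\otimes[0]$ turns $E$ into $\hat x'$.
\qed

Now put a qubit on each $1$-cell of $\cK$. We regard chains as $X$-type operators and cochains as $Z$-type operators.
The \emph{strong} terms, with coefficient $c_W=1$, are the boundaries of the $2$-cells and the coboundaries
of the $0$-cells. The \emph{weak} terms, with coefficient $c_W=1/D$, are the $\hat x_{yy'}$ and the
$\hat z_{yy'}$. All of them commute. Let $H_\cK$ be the resulting Hamiltonian.

\begin{proposition}\label{prop:K}
The Hamiltonian $H_\cK$ is gapped.
\end{proposition}
\textit{Proof.}
We verify (\ref{eq:energy}). This is trivial if $E$ anticommutes with a strong term, so assume that it does not.

If $E$ is of $X$-type, it is then a cycle. If $\pi(E)$ is not a boundary, $E$ anticommutes with at least $D$ of
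the $\hat z_{yy'}$, by Lemma \ref{lem:product}. If $\pi(E)$ is a boundary, Lemmas \ref{lem:double} and
\ref{lem:product} show that $E$ is a product of terms. This settles the $X$-type case. It also shows that
$\cS_X=\cS_Z^\perp$, and hence $\cS_Z=\cS_X^\perp$.

If $E$ is of $Z$-type, it is a cocycle, and $x\mapsto\ip{\hat x}{E}$ is a functional on $H_1(G/F)$. If this
functional vanishes, then $E\in\cS_X^\perp$ is a product of terms. If it does not, $E$ anticommutes with at
least $D$ of the $\hat x_{yy'}$.
\qed

\subsection{Embedding in the Lattice}
\textit{Proof of Theorem \ref{th:moments}.}
Let $m=ak+1$, so that wires and gates have positions in $[0,\ell)^m$. It suffices to treat $d=2m+1$, which
is the smallest dimension allowed in the theorem. For larger $d$ we stack $L$ independent copies in each extra direction.

We place a cell $p\otimes p'\otimes\gamma$ of $\cK$ at the point of $\Z^{2m+1}$ formed by the position of $p$, the
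position of $p'$, and the height of $\gamma$. The vertex $[i]$ and the edge from $i$ to $i+1$ have height $i$.
There are $O(1)$ cells per site. By fact (a), the strong terms have bounded weight and range, and each qubit is in $O(1)$ of them.

Choose a bijection $n:Y\to[0,L)$. For every $v\in Y$ take an independent copy of $H_\cK$, translated by
\[
(\bar v,\bar v,n(v)),\qquad \bar v=(v,\ldots,v,0)\in\Z^m .
\]
All $L$ copies lie in the column $[0,2\ell)^{2m}\times[0,2L)$. We claim that each site still carries $O(1)$ qubits.
The $2L$ end layers $G\otimes[0]$ and $G\otimes[L]$ of the copies lie at distinct heights. Every other
cell has an output cell as one of its first two factors. Before the translation, one of its $2k$ coordinates
in $Y$ was therefore $0$, and afterwards that coordinate equals $v$. So at most $2k$ copies have such a cell at a given
site, which proves the claim.

Tile $\Lambda_L$ by $(L/2\ell)^{2m}$ such columns, and let $H$ be the sum of all the copies. It is gapped, by
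Proposition \ref{prop:K}.

By fact (b), a weak term acts on $O(\ell^2+\ell L)$ qubits, and its diameter is $O(L)$. By fact (c), a qubit belongs to at
most $2L$ weak terms. Therefore
\[
M_s^*(H)=O\big(1+L\,(\ell L)^s/D\big)=O\big(1+\ell^{\,a+(a+1)s-(k-1)}\big)=O(1).
\]

Finally, every copy has its layer $G\otimes[0]$ in $A_L$ and its layer $G\otimes[L]$ outside $A_L$. The
supports of $\hat x_{yy'}$ and $\hat z_{uu'}$ can meet only in these two layers. The restrictions to $A_L$
thus have inner product $\ip{x_{yy'}}{z_{uu'}}=\delta_{yu}\delta_{y'u'}$. By Lemma \ref{lem:bell}, each copy contributes
at least $|N|^2=\ell^{2m-2}$ Bell pairs, and
\[
S(A_L)\ge\Big(\frac{L}{2\ell}\Big)^{2m}L\,\ell^{2m-2}\log2=4^{-m}L^{d-2/a}\log2 .
\]
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Area Law for Faster Decay\label{sec:area}}
In both constructions the dimension grows with the order of the moment. For commuting terms this is unavoidable.
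\begin{theorem}\label{th:area}
Let $d\ge2$, and let $H$ be a gapped Hamiltonian on $\Lambda\subset\Z^d$ with commuting terms and
$M_\eta(H)\le J$. Suppose that $\eta>d$, or that $H$ is a stabiliser Hamiltonian and $\eta>d-1$. Then every
cube $A$ of side $r$ satisfies
\[
S(A\cap\Lambda)\le C\,r^{d-1},
\]
where $C$ depends only on $d$, $q$, $J$ and $\eta$.
\end{theorem}
We first show that a region is exactly uncorrelated with everything outside a thin collar, and then deduce the
entropy bound from this.

\subsection{Decoupling}
\begin{lemma}\label{lem:decouple}
Let $H$ be gapped with commuting terms, and let $T\subset\Lambda$. Suppose that the terms that meet $T$ and have
diameter at least $w$ have total norm less than $1/2$. Then $I(T:T')=0$, where $T'$ is the set of sites at distance at least $w$
from $T$.
\end{lemma}
\textit{Proof.}
The ground state is an eigenvector of every term, say $h\Omega=\lambda_h\Omega$. Let $\Pi$ be the product of the
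spectral projections $\{h=\lambda_h\}$ over the terms that meet $T$ and have diameter less than $w$. Take an operator $O$ on
$T$ with $\ip\Omega{O\Omega}=0$, and put $\phi=\Pi O\Omega$. Then $\phi\perp\Omega$. Also
$h\phi=\lambda_h\phi$ for all terms except those in the hypothesis. If $\phi$ were nonzero, its mean energy
would exceed the ground energy by less than $1$, which contradicts the gap. So $\phi=0$. An operator
$O'$ on $T'$ commutes with $\Pi$, and hence $\ip\Omega{O'O\Omega}=\ip\Omega{O'\phi}=0$.
\qed

\begin{proposition}\label{prop:collar}
Under the hypotheses of Theorem \ref{th:area} there are $\theta<1$ and $\mu$, depending only on $d$, $J$ and $\eta$, such that the following holds for
all sufficiently large $\ell$. Every set $T$ of diameter at most $\ell$ has zero mutual information with the set of sites at
distance at least $\mu\ell^\theta$ from it.
\end{proposition}
\textit{Proof.}
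The total norm in Lemma \ref{lem:decouple} is at most $(\ell+1)^dJw^{-\eta}$. If $\eta>d$ we can thus take $\theta=d/\eta$.

For a stabiliser Hamiltonian we gain a further factor of $w$. Suppose that the restriction $W_1$ of a term
$W=W_1W_2$ to a nonempty proper subset of its support fixes $\Omega$ up to a sign. We choose the signs so that $W_1$ and $W_2$
both fix $\Omega$, and replace $W$ by these two terms, each with coefficient $c_W$. Since
\[
\id-W_1W_2\le(\id-W_1)+(\id-W_2),
\]
the new Hamiltonian is gapped and has the same ground state, and $M_\eta$ has not increased. After finitely
many steps no term can be split any further.

Let $W$ now be a term whose support $X$ has diameter at least $w$. Let $x_0\in X$, and let $B_t$ be the ball of radius $t$
about $x_0$. For an integer $0\le t<w/2$, the restriction of $W$ to $B_t$ is a proper one. It therefore maps $\Omega$ to an
orthogonal eigenvector, and the terms that anticommute with it have total norm at least $1$. Each of these
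terms commutes with $W$, so it contains both a site of $X\cap B_t$ and a site outside $B_t$. Hence
\[
1\le J\sum_{x\in X\cap B_t}(t+1-|x-x_0|)^{-\eta}.
\]
Summing over $t$ gives $w/2\le JZ\,|X\cap B_{w/2}|$, where $Z=\sum_{n\ge1}n^{-\eta}$ is finite because $\eta>1$.

Thus every term that meets $T$ and has diameter at least $w$ contains at least $w/(2JZ)$ sites within distance
$w/2$ of $T$. For $1\le w\le\ell$ there are at most $(3\ell)^d$ sites that close to $T$. These terms therefore have total norm at most
\[
\frac{2JZ}{w}\,(3\ell)^d\,Jw^{-\eta}.
\]
This is less than $1/2$ for $w=\mu\ell^\theta$, with $\theta=d/(\eta+1)<1$ and $\mu$ large enough.
\qed

\subsection{From Decoupling to the Area Law}
We use a cancellation between two families of regions. It goes back to Bravyi, Poulin and Terhal
\cite{bpt}, and a multiscale version of it is the last step of \cite{openai}. Suppose that $A$ is the
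disjoint union of $U_1$, $U_2$ and $R$, and that $I(U_1:A^c)=I(U_2:A^c)=0$. As $\Omega$ is pure,
\[
S(U_1)+S(A)=S(U_1A^c)=S(U_2R)\le S(U_2)+S(R).
\]
Adding the same inequality with $U_1$ and $U_2$ exchanged, we get
\begin{equation}\label{eq:cancel}
S(A)\le S(R).
\end{equation}
By the chain rule, $I(U_i:A^c)=0$ holds whenever $U_i$ is a disjoint union of pieces, each of which has zero mutual
information with the union of $A^c$ and the other pieces of $U_i$.

\textit{Proof of Theorem \ref{th:area}.}
We regard sites outside $\Lambda$ as carrying no qubits, and place all sites at the centres of the unit dyadic cubes of
$\mathbb{R}^d$. Let $\tau$ be the supremum of $S(A)/r^{d-1}$ over all cubes $A$, with $r$ the side of $A$. It is finite because $\Lambda$ is.

Fix a cube $A$ of side $r$. Its \emph{Whitney cubes} are the maximal dyadic cubes $Q$ whose concentric triple
lies in $A$. They tile the interior of $A$, and the sides of two touching Whitney cubes differ by a factor of at
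most $2$. A Whitney cube of side $\ell$ lies within $4\ell$ of $\partial A$, so there are $O((r/\ell)^{d-1})$ of them.

For dyadic $\ell$, let $u(\ell)$ be the least power of $2$ that is at least $\mu(2\ell)^\theta$. Then
$u(\ell)\le u(2\ell)\le2u(\ell)$. Choose a power of two $\ell_0$ so large that Proposition
\ref{prop:collar} applies, and $1\le u(\ell)\le\ell/100$, for all $\ell\ge\ell_0/2$.

Sites that are not in a Whitney cube of side at least $\ell_0$ are put in $R$. There are $O(\ell_0r^{d-1})$ of
them. The sites of a Whitney cube $Q$ of side $\ell\ge\ell_0$ are distributed as follows, with $u=u(\ell)$.

Firstly, divide $Q$ into cubes of side $u$. Put in $R$ those that come within $10u$ of a $(d-2)$-dimensional face
of $Q$ or of a Whitney cube touching $Q$. Their number is $O((\ell/u)^{d-2})$.

Secondly, the remaining sites at distance more than $u$ from $\partial Q$ form one piece of $U_1$. By Proposition
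\ref{prop:collar} it has zero mutual information with the complement of $Q$.

Thirdly, any other site $x$ of $Q$ is within $u$ of a set $\Phi=Q\cap Q'$, where $Q'$ is a Whitney cube and $\Phi$
is a facet of the smaller of $Q$ and $Q'$. It is more than $10u$ away from the relative boundary of $\Phi$. The open ball of radius
$5u$ about $x$ therefore lies in $Q\cup Q'$ and meets no other set of this kind. We assign $x$ to $\Phi$. The
sites assigned to $\Phi$ form one piece of $U_2$, whose diameter is at most twice the side $\ell_\Phi$ of $\Phi$. If
a site assigned to some $\Phi'$ is within $u$ of $x$, then $\Phi'$ is within $3u$ of $x$, and so $\Phi'=\Phi$. The piece
is thus at distance more than $u(\ell_\Phi)$ from the other pieces of $U_2$, and also from $A^c$. Proposition
\ref{prop:collar} applies to it as well.

Inequality (\ref{eq:cancel}) is now available. A cube of side $u$ has entropy at most $\tau u^{d-1}$, so
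subadditivity gives
\[
\frac{S(A)}{r^{d-1}}\le C_1q\,\ell_0+C_1\tau\sum_{\ell\ge\ell_0\ {\rm dyadic}}\frac{u(\ell)}{\ell},
\]
where $C_1$ depends only on $d$. Because $\theta<1$, we can choose $\ell_0$ so that the second term is at most
$\tau/2$. Taking the supremum over $A$ yields $\tau\le2C_1q\,\ell_0$.
\qed

\textbf{Remarks.}
\begin{enumerate}
\item Let $\eta_c(d)$ be the infimum of the $\eta$ for which a gap and a bound on $M_\eta$ imply the area law
for cubes, among stabiliser Hamiltonians. Theorems \ref{th:volume} and \ref{th:area} give
\[
d/2\le\eta_c(d)\le d-1\qquad(d\ge2).
\]
\item In particular $\eta_c(2)=1$. In two dimensions the worst case jumps from a volume law to a strict area law
at the exponent above which the boundary coupling obeys an area law. For $d\ge3$ these two thresholds are different.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
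\section{Entangling Rates and Thermal States\label{sec:rates}}
We now return to the picture described in the introduction, and check that our examples satisfy its premises.
Let $A$ be a cube of side $L$ and let $\eta>1$. Summing over the terms that meet both $A$ and its complement, we have
\begin{equation}\label{eq:coupling}
\sum_h\|h\|\,|X_h\cap A|\le M_\eta(H)\sum_{x\in A}\dist(x,\Z^d\setminus A)^{-\eta}
\le C_{d,\eta}\,M_\eta(H)\,L^{d-1}.
\end{equation}
In particular, the coupling $H_\partial$ across the boundary has norm $O(L^{d-1})$.

The Small Incremental Entangling theorem \cite{bravyi,vmv,audenaert} states that a term $h$ changes the entanglement
entropy of a pure state at a rate of at most $c_0\|h\|\log n$. Here $n$ is the dimension of the system on which $h$ acts on
one side of the cut, $c_0$ is an absolute constant, and arbitrary ancillas are allowed. Since $\log n\le q|X_h\cap A|\log2$,
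(\ref{eq:coupling}) gives $|dS(A)/dt|=O(L^{d-1})$ for any evolution with bounded $M_\eta$.
Integrating this bound, we obtain the following.
\begin{proposition}
Let $\eta>1$. Suppose that a time-dependent Hamiltonian with uniformly bounded $M_\eta$ evolves a pure
state with $S(A_L)=O(L^{d-1})$ into one of the ground states above. For large $L$, the time required is at least a constant times
$L$ for Theorem \ref{th:volume}, and at least a constant times $L^{1-2/a}$ for Theorem \ref{th:moments}.
\end{proposition}
The gap therefore does not bound the time needed to produce the entanglement of the ground state.

The Gibbs state at inverse temperature $\beta$ obeys $I(A:A^c)\le2\beta\|H_\partial\|$ \cite{wvhc}. For $d\ge3$
and $1<\eta<d/2$, the Hamiltonians of Theorem \ref{th:volume} thus have mutual information $O(\beta L^{d-1})$ at every
positive temperature, while in their gapped ground state it is of order $L^d$.

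%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation to Other Results on the Area Law\label{sec:discussion}}
The condition $M_\eta<\infty$ is, up to the endpoint, the condition on tails under which Lieb--Robinson bounds for many-body
power-law interactions are studied in \cite{mkn,emny}. For two-body couplings $|x-y|^{-\alpha}$ it amounts to
$\alpha>d+\eta$. In that two-body setting Gong \textit{et al} \cite{gong} proved the area law for entangling rates when
$\alpha>d+1$, and its stability along gapped paths when $\alpha>2d+2$. Kuwahara and Saito \cite{ks} proved the area law
for gapped chains when $\alpha>2$. Theorem \ref{th:volume} shows that the corresponding many-body statement, with $\eta>1$, is false for $d\ge3$.

Several violations of area laws in gapped systems were known, each under different conditions. The long-range chains
reviewed in \cite{ecp} have couplings that decay too slowly for the first moment to be finite. Aharonov \textit{et al}
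\cite{ahlnsv} refuted a generalised area law in which there is no lattice geometry on either side of the cut. Kuwahara
\cite{kuwahara} has recently shown that the R\'enyi entropies of order less than $1$ can obey a volume law for
gapped finite-range Hamiltonians, but the von Neumann entropy of his examples obeys an area law. In our examples the
Schmidt spectrum is flat, so the lower bounds hold for every R\'enyi order. Hamiltonians built from concatenated codes
were studied by Bacon \cite{bacon}, with a view to protecting quantum information.

For finite-range interactions in $d\ge3$, our results restrict the form that a proof could take. In three dimensions it
cannot depend on the interactions only through their boundary coupling, their entangling rates or their first moment. No argument
that needs only a fixed number of moments can work in all dimensions, even for commuting Pauli terms.

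Three questions remain. The first is the finite-range conjecture itself, which by Theorem \ref{th:area} has no commuting
counterexample. The second is whether a violation is possible with terms of bounded weight, or under the pairwise condition
$\sum_{h:\,x,y\in X_h}\|h\|\le J|x-y|^{-\alpha}$ of \cite{hk} with $\alpha>d+1$. We make no claim about these
classes, nor about translation-invariant systems. The third is the value of $\eta_c(d)$ for $d\ge3$.

%------------------------------------------------------------- BIBLIOGRAPHY
\begin{thebibliography}{99}
\bibitem{ahlnsv} D.~Aharonov, A.W.~Harrow, Z.~Landau, D.~Nagaj, M.~Szegedy and U.~Vazirani, ``Local tests of global entanglement and a counterexample to the generalized area law,'' Proc.\ FOCS (2014); arXiv:1410.0951.
\bibitem{audenaert} K.M.R.~Audenaert, ``Quantum skew divergence,'' J.\ Math.\ Phys.\ \textbf{55}, 112202 (2014).
\bibitem{bacon} D.~Bacon, ``The stability of quantum concatenated code Hamiltonians,'' arXiv:0806.2160 (2008).
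\bibitem{bc} D.~Bacon and A.~Casaccino, ``Quantum error correcting subsystem codes from two classical linear codes,'' arXiv:quant-ph/0610088 (2006).
\bibitem{bfhs} D.~Bacon, S.T.~Flammia, A.W.~Harrow and J.~Shi, ``Sparse quantum codes from quantum circuits,'' IEEE Trans.\ Inf.\ Theory \textbf{63}, 2464 (2017).
\bibitem{bravyi} S.~Bravyi, ``Upper bounds on entangling rates of bipartite Hamiltonians,'' Phys.\ Rev.\ A \textbf{76}, 052319 (2007).
\bibitem{bh} S.~Bravyi and M.B.~Hastings, ``Homological product codes,'' Proc.\ STOC (2014).
\bibitem{bpt} S.~Bravyi, D.~Poulin and B.~Terhal, ``Tradeoffs for reliable quantum information storage in 2D systems,'' Phys.\ Rev.\ Lett.\ \textbf{104}, 050503 (2010).
\bibitem{ecp} J.~Eisert, M.~Cramer and M.B.~Plenio, ``Area laws for the entanglement entropy,'' Rev.\ Mod.\ Phys.\ \textbf{82}, 277 (2010).
\bibitem{emny} D.V.~Else, F.~Machado, C.~Nayak and N.Y.~Yao, ``An improved Lieb--Robinson bound for many-body Hamiltonians with power-law interactions,'' arXiv:1809.06369 (2018).
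\bibitem{gong} Z.-X.~Gong, M.~Foss-Feig, F.G.S.L.~Brand\~ao and A.V.~Gorshkov, ``Entanglement area laws for long-range interacting systems,'' Phys.\ Rev.\ Lett.\ \textbf{119}, 050501 (2017).
\bibitem{hastings} M.B.~Hastings, ``An area law for one-dimensional quantum systems,'' J.\ Stat.\ Mech., P08024 (2007).
\bibitem{hk} M.B.~Hastings and T.~Koma, ``Spectral gap and exponential decay of correlations,'' Commun.\ Math.\ Phys.\ \textbf{265}, 781 (2006).
\bibitem{kuwahara} T.~Kuwahara, ``The R\'enyi area law conjecture is false below $\alpha=1$ in high dimensions,'' arXiv:2610.15199 (2026).
\bibitem{ks} T.~Kuwahara and K.~Saito, ``Area law of noncritical ground states in 1D long-range interacting systems,'' Nat.\ Commun.\ \textbf{11}, 4478 (2020).
\bibitem{ms} F.J.~MacWilliams and N.J.A.~Sloane, \textit{The Theory of Error-Correcting Codes}, North-Holland (1977).
\bibitem{mkn} T.~Matsuta, T.~Koma and S.~Nakamura, ``Improving the Lieb--Robinson bound for long-range interactions,'' arXiv:1604.05809 (2016).
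\bibitem{openai} OpenAI, ``A two-dimensional area law from a global spectral gap,'' preprint, github.com/openai/math (2026).
\bibitem{shor} P.W.~Shor, ``Scheme for reducing decoherence in quantum computer memory,'' Phys.\ Rev.\ A \textbf{52}, R2493 (1995).
\bibitem{stottmeister} A.~Stottmeister, ``Sharp quantum entropy mixing rates and the operator layer cake theorem,'' arXiv:2609.39814 (2026).
\bibitem{tz} J.-P.~Tillich and G.~Z\'emor, ``Quantum LDPC codes with positive rate and minimum distance proportional to the square root of the blocklength,'' IEEE Trans.\ Inf.\ Theory \textbf{60}, 1193 (2014).
\bibitem{vmv} K.~Van Acoleyen, M.~Mari\"en and F.~Verstraete, ``Entanglement rates and area laws,'' Phys.\ Rev.\ Lett.\ \textbf{111}, 170501 (2013).
\bibitem{wvhc} M.M.~Wolf, F.~Verstraete, M.B.~Hastings and J.I.~Cirac, ``Area laws in quantum systems: mutual information and correlations,'' Phys.\ Rev.\ Lett.\ \textbf{100}, 070502 (2008).
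\end{thebibliography}
\end{document}
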